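\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\clockbfs}{\textsc{ClockBFS}}
\newcommand{\trial}{\textsc{Trial}}
\newcommand{\decay}{\textsc{Decay}}

\begin{document}

\title{{\bf The Time Complexity of Breadth-First Search\\ in Radio Networks without Collision Detection}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{breadth-first search} (BFS), every node of a network of unknown topology has to find its exact distance from a source. BFS layers underlie fast algorithms for size discovery, topology recognition and broadcast in radio networks. They are easy to obtain with collision detection, or from labels assigned by an oracle. Without either, the best known time in networks with $n$ nodes and source eccentricity $D$ has been $O(D\log^2 n)$, achieved by the randomized algorithm of Bar-Yehuda, Goldreich and Itai from 1992. The only known lower bound has been the broadcast time $\Theta(D\log(2n/D)+\log^2 n)$.

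We show that which of these bounds is the right one depends on the symmetry of links. For undirected networks we design a randomized BFS algorithm working in time $O(D\log(2n/D)+\log^2 n\log\log n)$. This is optimal for all $D\ge\log n\log\log n$, and within a factor $O(\log\log n)$ of optimal for smaller $D\ge2$. For directed networks we prove that every randomized BFS algorithm needs time $\Omega(D\log^2 n)$ whenever $4\le D\le n^{1/2-\varepsilon}$. In this range the classical algorithm is therefore optimal for directed networks, and for non-constant $D$ directed BFS is strictly harder than broadcast.

\medskip
\noindent{\bf keywords:} breadth-first search, radio network, collision detection, randomized algorithm, lower bound
\end{abstract}

\section{Introduction}

Among the pieces of topological information that a node of a radio network can have, its distance from a distinguished node is one of the most useful. Distances divide an undirected network into layers, and transmissions from layers that are at least three apart never collide. For example, Ga\'nczorz, Jurdzi\'nski, Lewko and Pelc \cite{GJLP} obtain time-optimal size discovery by working in parallel in stripes of consecutive layers, and they recognize the topology by gathering it along a BFS tree. In both algorithms the layers are encoded in labels, prepared by an oracle that knows the graph.

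How long does it take the network to find the layers without an oracle? With collision detection, a wave of noise started at the source does it at one round per layer \cite{GHK}. Without collision detection, the standard method \cite{BGI} spends $\Theta(\log^2 n)$ rounds on every layer, to make sure that no node misses its turn. A broadcast algorithm needs only $O(\log n)$ rounds per layer, because a node that misses its turn can be informed later, or along a detour. In BFS, such a node computes a wrong distance and passes the error on. We determine when the additional logarithmic factor can be avoided.

\subsection{The model}

A network is a graph with $n$ nodes, undirected or directed, in which every node is reachable from the \emph{source} $s$. We write $d(v)$ for the distance from $s$ to $v$. In undirected graphs, $N[v]$ consists of $v$ and its neighbors. Nodes know $n$, an upper bound $D<n$ on all the distances $d(v)$, and an upper bound $\Delta\ge2$ on the degrees, which may be just $n-1$. They do not know their neighbors. We assume that $n$ is sufficiently large. We write $[k]=\{1,\dots,k\}$, $\log$ denotes the binary logarithm, and \emph{with high probability} (w.h.p.) means with probability $1-O(1/n)$.

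Time is divided into synchronous rounds, and in every round a node either transmits or listens. A listener receives a message if exactly one of its in-neighbors transmits. Otherwise it receives nothing, and it cannot tell a collision from silence. The size of messages is not restricted.

Unless stated otherwise, we use the \emph{conditional start}, as in \cite{BGI}: a node other than $s$ can neither transmit nor produce an output before it receives a message. Under the \emph{simultaneous start}, used in \cite{GJLP}, all nodes can act from the first round.

An algorithm solves BFS if every node $v$ outputs $d(v)$. Our algorithm needs no labels and uses only private random bits. Our lower bound allows the simultaneous start, distinct identifiers and shared random bits.

\subsection{Our results}

Our first result is that, in undirected networks, BFS is essentially as easy as broadcast.

\begin{theorem}\label{t:upper}
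In undirected radio networks without collision detection, BFS can be solved and a BFS tree can be constructed, w.h.p., in time
\[
O\bigl(D\log(2n/D)+\log^2 n\log\log n\bigr).
\]
\end{theorem}

Under the conditional start, a BFS algorithm has to deliver a message to every node. For $D\ge 2$ this takes time $\Omega(D\log(2n/D)+\log^2n)$ \cite{ABLP,KM}. Hence Theorem~\ref{t:upper} is optimal for all $D\ge\log n\log\log n$. The main part of the algorithm uses messages of constant size.

The optimal broadcast time is the same in directed networks \cite{CR}. Our second result is that this is not so for BFS.

\begin{theorem}\label{t:lower}
Fix $0<\varepsilon<1/2$, and let $4\le D\le n^{1/2-\varepsilon}$. Every algorithm that solves BFS with probability at least $2/3$ in all directed radio networks without collision detection with parameters $n$ and $D$ needs time $\Omega(D\log^2 n)$. This holds even for acyclic networks.
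\end{theorem}

The algorithm from \cite{BGI} works in directed networks in time $O(D\log^2n)$, so this bound is tight.

\subsection{Related work}

Bar-Yehuda, Goldreich and Itai \cite{BGI} introduced the procedure \decay\ and used it to solve broadcast in time $O((D+\log n)\log\Delta)$ and BFS in time $O(D\log n\log\Delta)$. The broadcast time was later improved in \cite{CR,KP}, to match the lower bounds from \cite{ABLP,KM}. Under the simultaneous start, broadcast in undirected networks can be faster still \cite{HW,CD}.

Ghaffari and Haeupler \cite{GH} pointed out that BFS had remained a bottleneck for several communication tasks. They bypassed it by introducing collision-free layerings, which can be built in nearly broadcast time but do not give distances. In \cite{CDHP,DH}, BFS is studied from the point of view of energy. We are not aware of an earlier improvement of the time bound from \cite{BGI}, or of a lower bound separating BFS from broadcast. In the framework of labeling schemes, BFS layers chosen by an oracle are used for size discovery and topology recognition in \cite{GJLP}, and for broadcast and gossiping in \cite{GJP}.

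We use several known ideas. Detecting transmissions with the help of a neighbor that is known to transmit is the idea of the procedure Echo of Kowalski and Pelc \cite{KP}. Comparing clocks of neighbors at many scales is inspired by gradient clock synchronization, see \cite{LLW}. Tracing a delay backward in time is a standard method for noisy networks \cite{RS,CHHZ}. The general simulations given there make nodes wait for their neighbors, and their overhead grows with the degree. Our algorithm avoids this, and only the faults on one fixed path can delay a given node. For very large $D$ we use the sampling technique of Ullman and Yannakakis \cite{UY}, with random delays as in \cite{LMR}. Like the time lower bound for size discovery in \cite{GJLP}, our lower bound relies on the main combinatorial result of \cite{ABLP}.

\section{Preliminaries}

\subsection{Broadcast algorithms}

We need the following known results.

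\begin{theorem}[\cite{BGI,CR,KP}]\label{t:known}
\leavevmode
\begin{enumerate}[(1)]
\item Fix a constant $C$. If a set of nodes runs \decay\ for $O(\log n\log\Delta)$ rounds, then any given listener with a neighbor in this set receives a message with probability at least $1-n^{-C}$.
\item Under the conditional start, broadcast can be completed w.h.p.\ in time $O((D+\log n)\log\Delta)$, and also in time $O(D\log(2n/D)+\log^2 n)$.
\end{enumerate}
\end{theorem}

If the round number is attached to the broadcast message, then one broadcast lets all nodes begin the rest of an algorithm in the same round. In an undirected network, distances give a BFS tree in time $O(\log n\log\Delta)$. Indeed, let nodes draw random identifiers of length $O(\log n)$. For $r=0,1,2$, the nodes with $d(v)\equiv r\pmod 3$ send their identifiers using \decay, and each node other than $s$ with $d(v)\equiv r+1\pmod 3$ takes as its parent a node that it hears. Thus, in order to prove Theorem~\ref{t:upper}, it is enough to compute distances under the simultaneous start.

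\subsection{Reading the symbols of all neighbors}

A node that hears nothing during \decay\ cannot be certain that its neighbors had nothing to say. The following procedure fails with constant probability, but a node always knows whether it has failed.

\begin{lemma}\label{l:trial}
Suppose that each node of an undirected network holds at most one symbol from $\{0,\dots,44\}$. There is a procedure \trial, using $O(\log\Delta)$ rounds and messages of constant size, that \emph{serves} each node with probability at least $1/2$. The set of served nodes depends only on the random bits drawn in the procedure. Each node $v$ knows whether it is served, and if it is, then it learns the exact set of symbols held in $N[v]$.
\end{lemma}

\begin{proof}
A \emph{probe} with parameter $\pi$ lasts $46$ rounds. Every node becomes a \emph{helper} independently with probability $\pi$. In the first round, each helper transmits its symbol, or says that it has none. Then, for each $x\in\{0,\dots,44\}$, there is a round in which all helpers and all nodes holding $x$ transmit.

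The probe serves $v$ if $v$ is not a helper and has exactly one neighbor $z$ that is a helper. This happens exactly when $v$ receives a message in the first round, and in this case $v$ learns the symbol of $z$. For each $x$ other than its own symbol, $v$ listens in the round of $x$. It receives nothing in this round if and only if a neighbor other than $z$ holds $x$. Hence $v$ learns all symbols held in $N[v]$.

\trial\ consists of eight probes with $\pi=2^{-j}$, for each $j\in[\lceil\log(\Delta+1)\rceil]$. If $v$ has degree $g\ge1$, then one of these values satisfies $\frac1{2(g+1)}<\pi\le\frac1{g+1}$. Such a probe serves $v$ with probability $g\pi(1-\pi)^g\ge\frac1{4e}>\frac1{11}$, and $(10/11)^8<1/2$.
\end{proof}

\section{BFS in Undirected Networks}\label{s:upper}

In Sections~\ref{ss:idea} and~\ref{ss:details} we describe the algorithm \clockbfs. In Section~\ref{ss:correct} we prove its deterministic properties, and in Section~\ref{ss:time} we bound its time. This gives Theorem~\ref{t:upper} for $D\le n^{2/3}$. Larger values of $D$ are treated in Section~\ref{ss:large}.

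\subsection{The idea of the algorithm}\label{ss:idea}

Each node has a \emph{clock}, initially $0$. The clock of the source runs up to $D$ and stops. Every other node advances its clock when it learns that some neighbor is ahead by at least $2$. In the end, the clock of $v$ is $D-d(v)$. No node waits for slow neighbors, so it should be enough that the nodes of one shortest path to $v$ are served often, on average.

The difficulty is that a trial conveys only symbols from an alphabet of constant size, so clocks must be sent modulo a constant. However, a node of large degree usually has neighbors that have not been served for a long time. They lag behind by various amounts, and their residues may be confused with those of neighbors that are ahead.

We therefore compare clocks at many scales. At scale $i$, clocks are measured in units of $2^i$ and are sent once in $2^i$ time units, so that all scales together cost only a constant factor. A node may use scale $i$ only if it has recently checked, at scale $i+1$, that it is not far behind. In particular, a node that was not served at scale $i+1$ sends no symbol at scale $i$. It follows that adjacent nodes using the same scale have close clocks, and residues are never misread.

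A node can also lose access to the fine scales without being unlucky, just because some neighbor is far ahead. This must not delay the nodes that follow it. For this reason, a node announces a value that its clock is going to reach, and it has time to do so before it leaves the fine scales.

\subsection{Details of algorithm \clockbfs}\label{ss:details}

Let $\lambda=\lceil\log\log n\rceil$ and
\[
T=8D+1200\lambda\lceil\log n\rceil,\qquad
\rho_i=i+\lceil 2^i/\lambda\rceil,\qquad
r_i=\min\bigl(26\rho_i,\;5\lceil\log n\rceil\bigr).
\]
The algorithm consists of \emph{slots} $0,\dots,T-1$, which may last different numbers of rounds. By \emph{time $t$} we mean the beginning of slot $t$, and time $T$ is the end of the last slot.

A node $v$ keeps a clock $L(v)$ and a \emph{target} $R(v)$, whose values at time $t$ are denoted by $L_t(v)$ and $R_t(v)$. Initially $R(s)=D$, and all other variables are $0$.

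For $i,p\ge0$, the \emph{period} $(i,p)$ consists of the $2^i$ slots starting at time $p2^i$. We call $i$ its \emph{scale}. Only periods that end by time $T$ are considered. If $p\ge4$, then the \emph{guard} of $(i,p)$ is the period $(i+1,\lfloor p/2\rfloor-2)$. The guard starts either $4\cdot2^i$ or $5\cdot 2^i$ slots before $(i,p)$, so it ends before $(i,p)$ starts.

In each slot, node $v$ performs the following steps.

\begin{enumerate}
\item \textbf{Offers.} For each period $(i,p)$ that starts with this slot, $v$ is \emph{active} in $(i,p)$ if $p\le3$ or if $v$ has passed the guard of $(i,p)$, as defined in Step~3. If $v$ is active, it computes for this period
\[
a_v=\lfloor L(v)/2^i\rfloor\qquad\text{and}\qquad b_v=\min\bigl(\lfloor R(v)/2^i\rfloor,\;a_v+6\bigr).
\]
We call $b_v$ the \emph{offer} of $v$. The symbol of $v$ in this period is $b_v\bmod45$. A node that is not active has no symbol.

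\item \textbf{Tick.} If $L(v)<R(v)$, then $v$ increases $L(v)$ by $1$.

\item \textbf{Trials.} For each period $(i,p)$ that ends with this slot, all nodes execute $r_i$ independent trials with their symbols for this period. A node, active or not, is \emph{served in} $(i,p)$ if at least one of these trials serves it.

If $v$ is active and served, then it decodes each symbol held in $N[v]$ as the unique integer between $a_v-19$ and $a_v+25$ with this residue modulo $45$. Let $\mu_v$ be the largest decoded value. Node $v$ sets
\[
R(v)\gets\max\bigl(R(v),\;\mu_v2^i-1\bigr).
\]
If $\mu_v\le a_v+6$, then $v$ \emph{passes} the period. Otherwise it has an \emph{alarm} in the period. A node that is not active or not served neither passes nor has an alarm.
\end{enumerate}
At time $T$, node $v$ outputs $D-L(v)$.

Clocks and targets never decrease, and $L(v)\le R(v)$ at all times. Hence $a_v\le b_v\le a_v+6$.

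\subsection{Correctness and progress}\label{ss:correct}

The lemmas of this section hold for all outcomes of the random choices. We first show that residues are never misread.

\begin{lemma}\label{l:decode}
If $v$ is active and served in a period, then $\mu_v$ is the largest offer made in this period by a node of $N[v]$.
\end{lemma}

\begin{proof}
We show, by induction on the start time of the period $(i,p)$, that $|a_u-a_v|\le19$ for any adjacent nodes $u$ and $v$ that are active in it. This gives $a_v-19\le b_u\le a_v+25$, and so the statement follows from Lemma~\ref{l:trial}.

If $p\le3$, then $a_u$ and $a_v$ are between $0$ and $3$. Otherwise, both nodes passed the guard of $(i,p)$, so both were active and served in it. Denote by primes their values in the guard. By the inductive hypothesis, $a'_u\le b'_u\le\mu'_v\le a'_v+6$. Hence, at the start of the guard,
\[
L(u)<(a'_v+7)2^{i+1}\le L(v)+14\cdot2^i .
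\]
The period $(i,p)$ starts at most $5\cdot2^i$ slots later. At that time $L(u)<L(v)+19\cdot2^i$, and so $a_u\le a_v+19$. The other inequality is symmetric.
\end{proof}

\begin{lemma}\label{l:safe}
At all times, $L(v)\le R(v)\le D-d(v)$ for every node $v$.
\end{lemma}

\begin{proof}
This holds initially. By Lemma~\ref{l:decode}, whenever $v$ updates its target, we have $\mu_v2^i\le R(u)$ for some $u\in N[v]$. Then $\mu_v2^i-1\le D-d(u)-1\le D-d(v)$.
\end{proof}

It remains to show that clocks reach these bounds by time $T$.

\begin{definition}
The \emph{age} of the period $(i,p)$ at time $t$ is $t/2^i-p$. A node is \emph{clean} at time $t$ if it is served in every period whose age at time $t$ lies in $[0,5)$. An alarm is \emph{recent} at time $t$ if the age of its period lies in $[2,5)$.
\end{definition}

\begin{lemma}\label{l:alarm}
Let $w$ be clean at time $t$. If $w$ is not active in a period of scale $i$ whose age at time $t$ lies in $[0,5)$, then $w$ has a recent alarm at a scale larger than $i$.
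\end{lemma}

\begin{proof}
Let $\alpha$ be the age of the period. Since $w$ is not active, the period has a guard, which $w$ did not pass. The age of the guard is $(\alpha+4)/2$ or $(\alpha+5)/2$, so it lies in $[2,5)$. Thus $w$ was served in the guard. If $w$ was also active in it, then it had an alarm. Otherwise we repeat the argument for the guard. This process ends, because the index $p$ decreases and all nodes are active in periods with $p\le3$.
\end{proof}

The next lemma is the key property of the algorithm. Progress along an edge depends only on whether its two endpoints are served, no matter what happens to their other neighbors.

\begin{lemma}\label{l:progress}
Let $u$ and $v$ be adjacent nodes that are clean at time $t\le T-2$. Then
\[
L_{t+2}(v)\ge L_t(v)+1\qquad\text{or}\qquad L_{t+2}(v)\ge L_t(u)-1 .
\]
\end{lemma}

\begin{proof}
Suppose that a node $w$ has a recent alarm in the period $(i,p)$, and let $a$ be the value of $a_w$ in this period. Then $\mu_w\ge a+7$, and fewer than $5\cdot2^i$ slots separate the start of the period from time $t$. Consequently,
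\begin{equation}\label{e:alarm}
L_t(w)<(a+6)2^i\le R_{(p+1)2^i}(w).
\end{equation}

If $v$ has a recent alarm, then \eqref{e:alarm} gives $L_t(v)<R_t(v)$, and $v$ increases its clock in slot $t$. Assume therefore that $v$ has no recent alarm. By Lemma~\ref{l:alarm}, $v$ is active and served in all periods whose age lies in $[0,5)$. It is enough to prove that
\[
R_{t+1}(v)\ge L_t(u)-1 .
\]
Indeed, in this case either $L_{t+1}(v)\ge L_t(u)-1$ already, or $v$ increases its clock in slot $t+1$.

\emph{Case 1: $u$ has no recent alarm.} By Lemma~\ref{l:alarm}, $u$ is active in the period $(0,t)$, and its offer is at least $L_t(u)$. By Lemma~\ref{l:decode}, we get $R_{t+1}(v)\ge L_t(u)-1$.

\emph{Case 2: $u$ has a recent alarm.} Choose such an alarm with the largest scale. Let $(i,p)$ be its period, and let $a$ be the value of $a_u$ in this period. The age of the next period $(i,p+1)$ lies in $[1,4)$, so this period ends by time $t$. By Lemma~\ref{l:alarm} and the choice of $i$, node $u$ is active in $(i,p+1)$. In this period $a_u\ge a$, so by \eqref{e:alarm} the offer of $u$ is at least $a+6$. Since $v$ is active and served in $(i,p+1)$, Lemma~\ref{l:decode} and \eqref{e:alarm} give $R_t(v)\ge(a+6)2^i-1\ge L_t(u)$.
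\end{proof}

\subsection{Time complexity}\label{ss:time}

Fix a node $v$ and a shortest path $s=v_0,v_1,\dots,v_d=v$. A \emph{miss} is a pair consisting of an index $k\in\{0,\dots,d\}$ and a period $(i,p)$ in which $v_k$ is not served. The \emph{weight} of this miss is $2^i$, and its \emph{shadow} is the time interval $[p2^i,(p+5)2^i)$. Thus $v_k$ fails to be clean exactly in the shadows of misses with index $k$.

A \emph{chain} is a set of misses with pairwise disjoint shadows, whose indices are non-decreasing when the shadows are listed in chronological order. The weight of a chain is the sum of the weights of its misses.

\begin{lemma}\label{l:chain}
If $L_T(v)<D-d$, then there is a chain of weight at least $T/120$.
\end{lemma}

\begin{proof}
For $t=T,T-2,\dots,0$ we define an index $k_t$, and we put $\Phi_t=L_t(v_{k_t})+k_t$. We start from $k_T=d$, so that $\Phi_T<D$, and we maintain $k_t\le k_{t+2}$ and $\Phi_t\le\Phi_{t+2}$. Let $k=k_{t+2}$.
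\begin{itemize}
\item If $k=0$, we put $k_t=0$. Since $L_{t+2}(s)<D$, the clock of the source is still running, and $\Phi_t<\Phi_{t+2}$.
\item If $k>0$ and both $v_{k-1}$ and $v_k$ are clean at time $t$, we apply Lemma~\ref{l:progress}. If $L_{t+2}(v_k)>L_t(v_k)$, we put $k_t=k$ and get $\Phi_t<\Phi_{t+2}$. Otherwise $L_t(v_{k-1})\le L_{t+2}(v_k)+1$. We then put $k_t=k-1$ and get $\Phi_t\le\Phi_{t+2}$.
\item In the remaining case we put $k_t=k$, and we call the time $t$ \emph{blocked}.
\end{itemize}
Each step that is not blocked decreases $\Phi$ or the index, so there are at most $2D$ such steps. Hence at least $T/2-2D\ge T/4$ times are blocked. It follows that, for some $\sigma\in\{0,1\}$, there are at least $T/8$ blocked times $t$ at which $v_{k_t-\sigma}$ is not clean. For each of these times, choose a miss with index $k_t-\sigma$ whose shadow contains $t$.

Scan the chosen misses in order of non-increasing weight, and keep a miss if its shadow is disjoint from the shadows of those kept so far. If each kept shadow is enlarged three times around its center, then the resulting intervals cover all chosen shadows. Hence the kept shadows have total length at least $T/24$, and the kept misses have total weight at least $T/120$. They form a chain, because $k_t$ is non-decreasing in $t$.
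\end{proof}

\begin{lemma}\label{l:prob}
A chain of weight at least $T/120$ exists with probability $O(n^{-3})$.
\end{lemma}

\begin{proof}
There are at most $2T=O(n)$ periods. So the probability that there is any miss at a scale $i$ with $r_i=5\lceil\log n\rceil$ is at most $n\cdot2T\cdot n^{-5}=O(n^{-3})$. From now on we consider only scales with $r_i=26\rho_i$.

Take a chain of weight at least $T/120$, and let $m_i$ be the number of its misses of scale $i$. Delete all misses of those scales $i$ for which $m_i<T/(480\cdot4^i)$. This removes weight at most $T/240$. It is thus enough to consider chains for which
\[
\sum_i m_i2^i\ge\frac{T}{240},\qquad\text{and, for each $i$, either $m_i=0$ or $m_i\ge\frac T{480\cdot4^i}$.}
\]
Fix such numbers $m_i$. The misses of scale $i$ are described by a set of $m_i$ periods and a non-decreasing sequence of $m_i$ indices. For $0<m_i\le T$, the number of descriptions is at most
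\[
\binom{T}{m_i}\binom{D+m_i}{m_i}\le\Bigl(\frac{2eT}{m_i}\Bigr)^{2m_i}\le(960e\cdot4^i)^{2m_i}\le2^{24(i+1)m_i}\le 2^{24\rho_im_i}.
\]
The misses of a chain belong to different periods, which use independent random bits. By Lemma~\ref{l:trial}, any prescribed chain therefore occurs with probability at most $\prod_i2^{-26\rho_im_i}$. Since $2\rho_i\ge1+2^i/\lambda$, some chain with the given numbers $m_i$ occurs with probability at most
\[
\prod_i2^{-2\rho_im_i}\le2^{-T/(240\lambda)}\prod_i2^{-m_i}\le n^{-5}\prod_i2^{-m_i}.
\]
There are at most $\log T+1$ scales. Summing over all choices of the numbers $m_i$ gives at most $2Tn^{-5}=O(n^{-4})$.
\end{proof}

\begin{theorem}\label{t:clock}
Under the simultaneous start, \clockbfs\ solves BFS w.h.p.\ in every undirected network. It works in $O((D+\log n\log\log n)\log\Delta)$ rounds and uses messages of constant size.
\end{theorem}

\begin{proof}
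By Lemmas~\ref{l:safe}, \ref{l:chain} and~\ref{l:prob}, and the union bound over all nodes $v$, w.h.p.\ we have $L_T(v)=D-d(v)$ for every $v$. The number of trials is at most
\[
T\sum_{i\ge0}\frac{r_i}{2^i}\le T\Biggl(\,\sum_{0\le i\le2\lambda}26\Bigl(\frac{i+1}{2^i}+\frac1\lambda\Bigr)+\sum_{i>2\lambda}\frac{5\lceil\log n\rceil}{2^i}\Biggr)=O(T),
\]
and each trial lasts $O(\log\Delta)$ rounds.
\end{proof}

\subsection{Networks of large eccentricity}\label{ss:large}

If $D\le n^{2/3}$, then $\log\Delta=O(\log(2n/D))$, and Theorem~\ref{t:upper} follows from Theorem~\ref{t:clock}. For $D>n^{2/3}$ it follows from the next lemma, which combines standard techniques.

\begin{lemma}
In undirected networks, BFS can be solved w.h.p.\ in time $O(D\log(2n/D)+\sqrt n\log^5n)$.
\end{lemma}

\begin{proof}
The algorithm has four stages.

\smallskip\noindent\textbf{Stage 1.} Broadcast from $s$ in $\beta=O(D\log(2n/D)+\log^2n)$ rounds, using every second round for \decay\ run by all informed nodes. Let $\tau(v)$ be the round in which $v$ first receives a message, with $\tau(s)=0$, and call the sender of this message the parent of $v$. By Theorem~\ref{t:known}(1), w.h.p.\ the values of $\tau$ at adjacent nodes differ by at most $\omega=O(\log^2n)$.

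\smallskip\noindent\textbf{Stage 2.} The source is a \emph{landmark}, and every other node becomes a landmark with probability $4\ln n/\sqrt n$. Landmarks draw random identifiers. Let $q=\lceil\sqrt n\rceil$ and $\kappa=\lceil8\sqrt n\ln n\rceil$, and fix a shortest path from $s$ to each node. W.h.p.\ there are at most $\kappa$ landmarks, and any $q$ consecutive nodes of each fixed path include a landmark.

Each landmark $x$ draws a delay $\delta_x\in[\kappa]$ uniformly, and performs a search of depth $q$. In step $\delta_x+r$, for $0\le r<q$, the nodes at distance $r$ from $x$ announce $(x,r)$. For a given node $v$ and a given step, at most three values of $\delta_x$ cause $x$ to be announced in $N[v]$. By the Chernoff bound, w.h.p.\ only $O(\log n)$ landmarks are announced in any set $N[v]$ in any step.

A step consists of $O(\log^2n)$ executions of \decay. Landmark $x$ selects each execution with probability $1/\log n$, and attaches these choices to its announcements. The nodes announcing $x$ take part in the executions selected by $x$. W.h.p., each landmark announced in $N[v]$ selects an execution that is selected by no other landmark announced in $N[v]$ in this step. In that execution $v$ hears the announcement, unless it is making it itself. By induction on the steps, each node learns its distances from all landmarks within distance $q$. This stage takes $O((\kappa+q)\log^4n)$ rounds.

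\smallskip\noindent\textbf{Stage 3.} Each landmark sends its list of distances to $s$, in $\gamma=\lceil3\log n\rceil$ copies. Each copy gets a uniformly random number $j\in[2\kappa\gamma]$. W.h.p., every landmark has a copy whose number is not used by any other landmark. A node $u\ne s$ holding a copy with number $j$ transmits one such copy to its parent in round $(2\omega+1)j+\beta-\tau(u)$ of the stage. The parent has a smaller value of $\tau$, so its turn comes later. If copies with different numbers are sent in the same round, then the values of $\tau$ at the senders differ by more than $2\omega$. These senders are at distance at least $3$, and they do not interfere. Hence all lists reach $s$ in $O(\beta+\sqrt n\log^4n)$ rounds.

\smallskip\noindent\textbf{Stage 4.} The source broadcasts all lists. Node $v$ forms the weighted graph on the landmarks and $v$, whose edges are the distances known to it, and outputs the distance from $s$ to $v$ in this graph. This value is at least $d(v)$. The landmarks on the fixed shortest path to $v$ show that it is at most $d(v)$.
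\end{proof}

\section{Lower Bound for Directed Networks}\label{s:lower}

In this section we prove Theorem~\ref{t:lower}. We use the following result, which underlies the $\Omega(\log^2n)$ lower bound for broadcast.

\begin{theorem}[\cite{ABLP}]\label{t:ablp}
There is a constant $c>0$ such that, for every sufficiently large $B$, there is a family $\mathcal H$ of at most $B$ non-empty subsets of $[B]$ with the following property. For every collection of at most $c\log^2B$ subsets of $[B]$, some $H\in\mathcal H$ intersects none of them in exactly one element.
\end{theorem}

\paragraph{High-level idea of the proof.}
The network consists of many parallel \emph{lanes}, each with $\Theta(D)$ stages. The distances in a lane depend on one bit hidden at its beginning, so this bit has to cross all stages of the lane. Transmissions in a lane disturb the earlier stages of all later lanes. Once many nodes at late stages transmit in some round, this round is useless for the earlier stages of the remaining lanes. As a result, in almost all lanes each round is effectively available to only one stage. If there are $o(D\log^2n)$ rounds, then a typical stage gets $o(\log^2n)$ of them. By Theorem~\ref{t:ablp}, it is then not crossed with probability at least $1/B$, and there are enough lanes for this to happen.

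\subsection{The family of networks}

Let $c$ be the constant from Theorem~\ref{t:ablp}. In this section we put
\[
m=\lfloor D/2\rfloor-1,\quad B=\lfloor n^{\varepsilon/2}\rfloor,\quad T=\Bigl\lfloor\frac{cm\log^2B}4\Bigr\rfloor,\quad K=\lceil6B\ln n\rceil,\quad W=200BKT .
\]
Note that $T=\Omega(D\log^2n)$. Fix a family $\mathcal H$ for this value of $B$. We define a random network, in which all choices are uniform and independent.

The network has the source $s$ and a node $s'$, with the arc $s\to s'$. For $j\in[W]$, lane $j$ consists of \emph{hubs} $h_{j,0},\dots,h_{j,m}$ and \emph{pools} $P_{j,1},\dots,P_{j,m}$. Each pool has $B$ nodes, numbered by the elements of $[B]$. The arcs are as follows.
\begin{itemize}
\item Draw a bit $z_j$. The only in-neighbor of $h_{j,0}$ is $s$ if $z_j=0$, and $s'$ if $z_j=1$.
\item For $\ell\in[m]$, the only in-neighbor of each node of $P_{j,\ell}$ is $h_{j,\ell-1}$.
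\item For $\ell\in[m]$, the \emph{jammers} of $h_{j,\ell}$ are all nodes of the pools $P_{j',\ell'}$ with $j'<j$ and $\ell'>\ell$. Separately for each such hub, give every jammer a random color from $[B]$, and color the nodes of $P_{j,\ell}$ by their numbers. Then draw $H_{j,\ell}\in\mathcal H$. The in-neighbors of $h_{j,\ell}$ are the jammers and the nodes of $P_{j,\ell}$ whose colors belong to $H_{j,\ell}$.
\end{itemize}
The number of nodes is $O(WmB)=O(B^3D^2\log^3n)=o(n)$. We add further out-neighbors of $s$, in order to have exactly $n$ nodes. Identifiers are assigned in a fixed way, independently of the random choices. The network is acyclic, and no arc leads from a lane to an earlier lane.

\begin{lemma}\label{l:dist}
We have $d(h_{j,\ell})=2\ell+1+z_j$, and all nodes are within distance $D$ from $s$.
\end{lemma}

\begin{proof}
Give the value $0$ to $s$, the value $1$ to $s'$ and to the added nodes, the value $2\ell+z_j$ to the nodes of $P_{j,\ell}$, and the value $2\ell+1+z_j$ to $h_{j,\ell}$. The sets $H_{j,\ell}$ are non-empty, so each value is the length of a path from $s$. A jammer of $h_{j,\ell}$ has value at least $2\ell+2$, so no arc increases the value by more than $1$. Hence the values are the distances, and they are at most $2m+2\le D$.
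\end{proof}

\subsection{A detailed proof of the lower bound}

We show that every deterministic algorithm working in $T$ rounds errs on this random network with probability larger than $1/3$. By averaging over the random bits of a randomized algorithm, this implies Theorem~\ref{t:lower}.

Fix such a deterministic algorithm. The behavior of a node depends only on the part of the network from which this node can be reached. For a lane $j$, a stage $\ell\in[m+1]$ and a round $t\in[T]$, let $A_{j,\ell}(t)$ be the number of nodes that transmit in round $t$ in the pools $P_{j',\ell'}$ with $j'<j$ and $\ell'\ge\ell$. These numbers are non-increasing in $\ell$, and they are determined by the lanes before $j$.

\begin{definition}
For $j\in[W]$ and $\ell\in[m]$, round $t$ is
\begin{itemize}
\item \emph{jammed} for $(j,\ell)$ if $A_{j,\ell+1}(t)\ge K$,
\item \emph{reserved} for $(j,\ell)$ if $A_{j,\ell+1}(t)<K\le A_{j,\ell}(t)$,
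\item \emph{free} for $(j,\ell)$ if $A_{j,\ell}(t)<K$.
\end{itemize}
\end{definition}

The \emph{two executions of lane $j$} are the executions obtained by setting $z_j=0$ and $z_j=1$, while keeping all other choices. The lanes before $j$ behave in the same way in both of them. We treat the three kinds of rounds in turn.

\begin{lemma}\label{l:jammed}
With probability $1-o(1)$, for every pair $(j,\ell)$ and every round jammed for it, at least two jammers that are in-neighbors of $h_{j,\ell}$ transmit.
\end{lemma}

\begin{proof}
In a jammed round at least $K$ jammers transmit, and their behavior is independent of the colors drawn for $h_{j,\ell}$. The probability that some color is given to fewer than two of them is at most $B(K+1)(1-1/B)^{K-1}=O(n^{-5})$. There are fewer than $n$ hubs and fewer than $n$ rounds, and the sets $H_{j,\ell}$ are non-empty.
\end{proof}

Call a pair $(j,\ell)$ \emph{loud} if, in at least one of the two executions of lane $j$, a node of $P_{j,\ell}$ transmits in a round that is free for $(j,\ell)$.

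\begin{lemma}\label{l:loud}
With probability at least $0.95$, at most $40KTm$ pairs are loud.
\end{lemma}

\begin{proof}
Consider the actual execution, and fix $\ell$ and $t$. If a node of $P_{j,\ell}$ transmits in round $t$, then it is counted in $A_{j',\ell}(t)$ for all $j'>j$. Hence there are at most $K$ lanes $j$ for which this happens and $t$ is free for $(j,\ell)$. So at most $KTm$ pairs have a transmission in a free round in the actual execution.

Whether $(j,\ell)$ is loud does not depend on $z_j$. Therefore a loud pair has such a transmission in the actual execution with conditional probability at least $1/2$. The expected number of loud pairs is thus at most $2KTm$, and the lemma follows from Markov's inequality.
\end{proof}

Call a pair $(j,\ell)$ \emph{deaf} if, in both executions of lane $j$, there is no round reserved for $(j,\ell)$ in which exactly one in-neighbor of $h_{j,\ell}$ transmits.

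\begin{lemma}\label{l:deaf}
With probability $1-o(1)$, more than $40KTm$ pairs are deaf.
\end{lemma}

\begin{proof}
Reveal the random choices lane by lane. In lane $j$, reveal the colors and then the set $H_{j,\ell}$, successively for $\ell=1,\dots,m$, and reveal $z_j$ last.

In lane $j$, every round is reserved for at most one stage. Hence at least $m/2$ pairs $(j,\ell)$ have at most $2T/m$ reserved rounds, and these pairs are known before lane $j$ is revealed. Consider one of them, just before $H_{j,\ell}$ is revealed. At this point the behavior and the colors of the jammers and of the nodes of $P_{j,\ell}$ are determined, in both executions of lane $j$. For each execution and each reserved round, take the set of colors of those among these nodes that transmit. This gives at most $4T/m\le c\log^2B$ subsets of $[B]$.

By Theorem~\ref{t:ablp}, with conditional probability at least $1/B$ the set $H_{j,\ell}$ intersects none of them in exactly one element. In this case, in every reserved round of both executions, either no in-neighbor of $h_{j,\ell}$ transmits or at least two do. So the pair is deaf.

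It follows that the number of deaf pairs stochastically dominates a binomial variable with $Wm/2$ trials and success probability $1/B$. Its mean is $100KTm$, and the lemma follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
By Lemmas~\ref{l:jammed}--\ref{l:deaf}, with probability at least $0.95-o(1)$ the conclusion of Lemma~\ref{l:jammed} holds and some pair $(j,\ell)$ is deaf and not loud. Compare what the hub $h_{j,\ell}$ observes in the two executions of lane $j$. In jammed rounds and in reserved rounds it receives nothing. In free rounds its own pool is silent, and its jammers send the same messages in both executions. By induction on rounds, the hub has the same history in both executions, so it produces the same output.

Call a lane \emph{ambiguous} if one of its hubs produces the same output in the two executions of this lane. We have shown that an ambiguous lane exists with probability at least $0.95-o(1)$. The event that $j$ is the first ambiguous lane does not depend on $z_j$. By Lemma~\ref{l:dist}, the distance of every hub of lane $j$ does depend on $z_j$. Conditioned on this event, the algorithm therefore errs with probability at least $1/2$. In total, it errs with probability at least $0.475-o(1)>1/3$.
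\end{proof}

\section{Conclusion}

We showed that an undirected radio network can compute its BFS layers in essentially the time needed to broadcast one message, with neither labels nor collision detection. In directed networks this is impossible, and the $O(D\log^2n)$ algorithm from \cite{BGI} is optimal for $4\le D\le n^{1/2-\varepsilon}$.

Some questions remain open. For undirected networks with $D=o(\log n\log\log n)$, we do not know whether the factor $\log\log n$ in the additive term can be removed. For directed networks, our lower bound does not cover $D\ge\sqrt n$. Finally, the optimality of Theorem~\ref{t:upper} refers to the conditional start. Under the simultaneous start, undirected networks admit broadcast in time $O(D\log n/\log D+\log^{O(1)}n)$ \cite{CD}. Can exact distances be computed within this time as well?

\begin{thebibliography}{99}
\small

\bibitem{ABLP} N. Alon, A. Bar-Noy, N. Linial, D. Peleg. A lower bound for radio broadcast. \emph{J. Comput. Syst. Sci.} 43, 1991.

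\bibitem{BGI} R. Bar-Yehuda, O. Goldreich, A. Itai. On the time-complexity of broadcast in multi-hop radio networks: an exponential gap between determinism and randomization. \emph{J. Comput. Syst. Sci.} 45, 1992.

\bibitem{CHHZ} K. Censor-Hillel, B. Haeupler, D. E. Hershkowitz, G. Zuzic. Erasure correction for noisy radio networks. \emph{DISC} 2019.

\bibitem{CDHP} Y.-J. Chang, V. Dani, T. P. Hayes, S. Pettie. The energy complexity of BFS in radio networks. \emph{PODC} 2020.

\bibitem{CD} A. Czumaj, P. Davies. Exploiting spontaneous transmissions for broadcasting and leader election in radio networks. \emph{J. ACM} 68, 2021.

\bibitem{CR} A. Czumaj, W. Rytter. Broadcasting algorithms in radio networks with unknown topology. \emph{J. Algorithms} 60, 2006.

\bibitem{DH} V. Dani, T. P. Hayes. How to wake up your neighbors: safe and nearly optimal generic energy conservation in radio networks. \emph{DISC} 2022.

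\bibitem{GJLP} A. Ga\'nczorz, T. Jurdzi\'nski, M. Lewko, A. Pelc. Deterministic size discovery and topology recognition in radio networks with short labels. arXiv:2105.10595, 2021.

\bibitem{GJP} A. Ga\'nczorz, T. Jurdzi\'nski, A. Pelc. Optimal-length labeling schemes for fast deterministic communication in radio networks. arXiv:2410.07382, 2024.

\bibitem{GH} M. Ghaffari, B. Haeupler. Fast structuring of radio networks for multi-message communications. \emph{DISC} 2013. arXiv:1404.2387.

\bibitem{GHK} M. Ghaffari, B. Haeupler, M. Khabbazian. Randomized broadcast in radio networks with collision detection. \emph{Distributed Computing} 28, 2015.

\bibitem{HW} B. Haeupler, D. Wajc. A faster distributed radio broadcast primitive. \emph{PODC} 2016.

\bibitem{KP} D. R. Kowalski, A. Pelc. Broadcasting in undirected ad hoc radio networks. \emph{Distributed Computing} 18, 2005.

\bibitem{KM} E. Kushilevitz, Y. Mansour. An $\Omega(D\log(N/D))$ lower bound for broadcast in radio networks. \emph{SIAM J. Comput.} 27, 1998.

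\bibitem{LMR} F. T. Leighton, B. M. Maggs, S. B. Rao. Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps. \emph{Combinatorica} 14, 1994.

\bibitem{LLW} C. Lenzen, T. Locher, R. Wattenhofer. Tight bounds for clock synchronization. \emph{J. ACM} 57, 2010.

\bibitem{RS} S. Rajagopalan, L. J. Schulman. A coding theorem for distributed computation. \emph{STOC} 1994.

\bibitem{UY} J. D. Ullman, M. Yannakakis. High-probability parallel transitive-closure algorithms. \emph{SIAM J. Comput.} 20, 1991.

\end{thebibliography}

\end{document}
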